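# Dundee by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the card game Dundee, a player names a value before each card of a shuffled deck is turned over, and loses if the card has that value. Litwack, Pikhurko and Pongnumkul proved that, with at least three values, the optimal strategies are exactly those that always name a least frequent remaining value. We give a one-page proof, including uniqueness, based on the reflection from the ballot problem. We also give a short proof of their second theorem, which determines all optimal advance bids for a regular deck.

## 1. The results

A deck has $s_i\ge 0$ cards of value $i$ for each $i\in[v]=\{1,\dots,v\}$. Put $s=(s_1,\dots,s_v)$ and $n=s_1+\dots+s_v$, and fix $0\le m\le n$. The deck is shuffled uniformly. In each of $m$ rounds the player names a value, called the *bid*, and the next card is turned over. The player wins if the bid differs from the card's value in every round.

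In the adaptive game, bids may depend on the cards already seen. A strategy is *greedy* if, in every position that it can reach without having lost, it names a value with the fewest remaining cards (possibly none). The main theorem of Litwack, Pikhurko and Pongnumkul is the following.

**Theorem 1** ([6, Theorem 2]). *Let $v\ge3$. For every $s$ and every $m\le n$, an adaptive strategy maximizes the probability of winning if and only if it is greedy.*

In the advance game, all bids are fixed beforehand. The probability of winning then depends only on the *bid vector* $b=(b_1,\dots,b_v)$, where $b_i$ counts the bids of value $i$. Call $b$ *balanced* if its entries differ pairwise by at most one.

**Theorem 2** ([6, Theorem 5]). *Let $v\ge3$, $s=(k,\dots,k)$ and $m\le vk$. The optimal bid vectors are exactly the balanced vectors with sum $m$, except when $s=(1,1,1)$ and $m=3$. In that case they are $(1,1,1)$ and the six permutations of $(2,1,0)$.*

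### Previous proofs

The only earlier proofs of these theorems that I know are those in [6]. Diaconis and Graham [2] showed that greedy play minimizes the *expected number* of coincidences; see [4, 7] for later work on expected scores. That optimization can be done round by round, because bids do not affect which cards remain. The same reasoning does not give Theorem 1, since conditioning on survival does affect the remaining deck.

The proof of Theorem 1 in [6] studies the probability $g_m(s)$ that greedy play wins. It introduces products $P(s,q)$ of falling factorials and proves two auxiliary lemmas about them. It then shows by induction that
$$P(q,s)\,g_m(s)\le P(s,q)\,g_m(q)$$
whenever $s$ majorizes $q$. This needs a further claim that majorization survives the removal of cards, and a case analysis for strictness [6, Lemmas 7–9].

The proof of Theorem 2 in [6] conditions on how cards of two values meet bids of those values. It pairs up the resulting classes of permutations, counts them, and compares the counts [6, Lemma 13].

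### What is new

The theorems are unchanged; the contribution is the proofs.

* For Theorem 1, we turn any strategy with a non-greedy first bid into an explicit, strictly better strategy. A reflection preserves the number of winning deals, and one more winning deal is then exhibited. The majorization order, the factorial weights and the strictness case analysis all disappear, and no winning probability is computed.
* For Theorem 2, a single recursion replaces the conditioning and counting. It comes from the symmetry between bids and cards.

Both proofs are self-contained, and they are independent of each other. The reflection is the classical one from the ballot problem, usually named after André; see [3, Chapter III], and [8] for its history.

## 2. Proof of Theorem 1

A *deal* is a word $w=w_1\dots w_n$ with $s_i$ letters $i$ for each $i$. All deals are equally likely. A *strategy* $S$ assigns a bid $S(u)\in[v]$ to every finite word $u$ over $[v]$; bids at words that cannot arise in play are arbitrary. The strategy *wins* on a word $w$ of length $n$ if
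$$S(w_1\dots w_{t-1})\ne w_t\qquad\text{for } t=1,\dots,m.$$
So a strategy is optimal when it wins the largest possible number of deals. Randomized strategies are mixtures of these and need no separate treatment.

**Lemma 3.** *Let $v\ge3$, $m\ge1$ and $s_a>s_b$. A strategy $S$ whose first bid is $a$ is not optimal.*

*Proof.* A *tie* in a word $w$ is a position $t\ge1$ such that $w_1\dots w_t$ contains equally many $a$'s and $b$'s, possibly none of either.

**Step 1: every deal won by $S$ has a tie.** Such a deal does not start with $a$. If it starts with $b$, then the number of $a$'s seen minus the number of $b$'s seen goes from $-1$ to $s_a-s_b>0$, so it passes through $0$. If it starts with any other value, position $1$ is a tie.

**Step 2: reflect up to the first tie.** Let $x\mapsto\bar x$ interchange $a$ and $b$ and fix the other values. For any word $w$, obtain $w^*$ by applying this interchange up to and including the first tie, or throughout if there is no tie. This preserves the position of the first tie. If there is a tie, it also preserves the number of copies of each letter. Hence $w\mapsto w^*$ is an involution on the set of deals with a tie.

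Let $T$ play as $S$ does, but with the names $a$ and $b$ interchanged until the first tie:
$$T(u)=\begin{cases}\overline{S(u^*)}&\text{if $u$ has no tie,}\\ S(u^*)&\text{if $u$ has a tie.}\end{cases}$$
In each round, the bid and card when $T$ plays on $w$ are the bid and card when $S$ plays on $w^*$, with the interchange applied to both or to neither. So $T$ wins on $w$ if and only if $S$ wins on $w^*$. By Step 1, *$T$ wins as many deals with a tie as $S$ wins altogether.* Its first bid is $b$.

**Step 3: win one more deal.** Let $T'$ name a value with no cards left whenever there is one, and otherwise follow $T$. Then $T'$ wins every deal that $T$ wins. It remains to find a deal without a tie that $T'$ wins.

Choose a third value $c$ and stack the deck as follows. Start with an $a$, which is not the first bid of $T'$. As long as both $a$'s and $c$'s remain, deal one of these two values that $T'$ does not name. Once either runs out, $T'$ cannot lose. Finish with the remaining $a$'s and then all the other cards.

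This deal starts with $a$, and all its $a$'s precede all its $b$'s. Since $s_a>s_b$, it has no tie. Thus $T'$ wins more deals than $S$. ∎

*Proof of Theorem 1.* Use induction on $m$, the case $m=0$ being trivial. A strategy consists of a first bid $j$ and, for each possible first card other than $j$, a strategy for the remaining $(m-1)$-round game. These continuations can be chosen independently. By induction, the best strategies with first bid $j$ are therefore exactly those that continue greedily.

By Lemma 3, only a least frequent value can be an optimal first bid. Some first bid is optimal, and any two least frequent values are equivalent under relabelling. So all least frequent values are optimal first bids. ∎

**Example.** Take $s=(2,1,1)$, $m=4$ and $(a,b,c)=(1,2,3)$. Let $S$ bid $1$ and then keep naming the value of the first card. It wins the six deals
$$2113,\quad 2131,\quad 2311,\quad 3112,\quad 3121,\quad 3211.$$
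The strategy $T'$ wins their reflections
$$1213,\quad 1231,\quad 1321,\quad 3112,\quad 3121,\quad 3211,$$
and also the deal $1312$ built in Step 3.

**Remark.** The hypothesis $v\ge3$ is used only to choose $c$. Steps 1 and 2 alone show that $b$ is at least as good a first bid as $a$. So the same induction shows that greedy play is optimal for $v=2$, where uniqueness can fail [6, Proposition 1].

## 3. Proof of Theorem 2

From [6] we keep the outer plan: pad the bids with a dummy value, balance the bid vector one move at a time, and use a cyclic shift to show that the last move is a strict gain. The simplification lies in comparing the vectors before and after a move.

Vectors in this section are indexed by $0,1,\dots,v$. Write $e_i$ for the unit vectors and $|p|$ for the sum of the entries of $p$.

Let $p,q$ be nonnegative integer vectors with $|p|=|q|$. Take two sets of distinguishable objects, containing respectively $p_i$ and $q_i$ objects of value $i$. Let $W(p,q)$ count the bijections between them that never match equal values. Set $W=0$ if an entry is negative. Inverting the bijection, and choosing the partner of one object of value $j$, give respectively
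$$W(p,q)=W(q,p),\qquad W(p+e_j,q)=\sum_{i\ne j}q_i\,W(p,q-e_i),\tag{1}$$
where in the second identity $p,q\ge0$ and $|q|=|p|+1$.

These numbers are permanents of the kind studied for card guessing by Chung, Diaconis, Graham and Mallows [1]. The identities (1) are standard facts about permanents (transposition and row expansion [5]), and I claim no priority for their consequence (2) below.

For $p,q\ge0$ with $|q|=|p|+1$, define
$$D(p,q)=W(p+e_2,q)-W(p+e_1,q).$$
By (1),
$$D(p,q)=q_1W(p,q-e_1)-q_2W(p,q-e_2).$$
If $q_1,q_2\ge1$, the symmetry of $W$ gives $W(p,q-e_1)-W(p,q-e_2)=D(q-e_1-e_2,\,p)$. Therefore
$$D(p,q)=(q_1-q_2)\,W(p,q-e_1)+q_2\,D(q-e_1-e_2,\,p).\tag{2}$$

**Lemma 4.** *If $p_1\ge p_2$ and $q_1\ge q_2$, then*
$$D(p,q)\ge(q_1-q_2)\,W(p,q-e_1)\ge0.$$

*Proof.* Use induction on $|q|$. If $q_2=0$, the first inequality is an equality. Otherwise (2) applies. The pair $(q-e_1-e_2,\,p)$ satisfies the same hypotheses and $|p|<|q|$, so the last term of (2) is nonnegative. ∎

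*Proof of Theorem 2.* We may assume $k\ge1$. Put $s_0=0$, and pad each bid vector with $b_0=n-m$ dummy bids. Then $b$ wins with probability $W(b,s)/n!$. The word "balanced" still refers only to $b_1,\dots,b_v$.

Suppose $b$ is unbalanced, and relabel so that $b_1\ge b_2+2$. A *move* replaces $b$ by $b'=b-e_1+e_2$. Put $p=b-e_1$ and $r=s-e_1-e_2$, so that $p_1>p_2$ and $r_1=r_2$. By (2) and Lemma 4,
$$W(b',s)-W(b,s)=D(p,s)=k\,D(r,p)\ \ge\ W(r,\,p-e_1).\tag{3}$$
So no move lowers the probability of winning. Each move lowers $\sum_i b_i^2$, so repeated moves lead to a balanced vector. Balanced vectors with sum $m$ are permutations of one another, and hence all of them are optimal.

Now let $s\ne(1,1,1)$, so that $|r|=vk-2\ge2k$. To show that no unbalanced vector is optimal, it suffices to show that the last move is a strict gain. So assume that $b'$ in (3) is balanced.

Then $b'_i\le k$ for $i\ge1$. Thus the objects counted by $p-e_1=b'-e_1-e_2$ can be obtained from those counted by $r$ by changing some values to $0$. Since $r_0=0$, this creates no coincidences, and
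$$W(r,\,p-e_1)\ge W(r,r).$$
Place the objects counted by $r$ around a circle, with equal values consecutive. Each value occupies at most $k$ of the at least $2k$ places. Rotation by $k$ places therefore takes every object to one of a different value. So $W(r,r)>0$, and the gain in (3) is positive.

Finally, let $s=(1,1,1)$, which has six deals. For $m\le1$ every bid vector is balanced. For $m=2$, the vectors $(1,1,0)$ and $(2,0,0)$ win $3$ and $2$ deals. For $m=3$, the vectors $(1,1,1)$, $(2,1,0)$ and $(3,0,0)$ win $2$, $2$ and $0$ deals. Up to permutation these are all the bid vectors, and they give exactly the stated exception. ∎
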